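\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[A short proof of the cusp hierarchy for 1D Euler]{A short proof of the hierarchy of\\ H\"older cusp pre-shocks for 1D Euler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neal, Shkoller and Vicol proved that, for every $n\geq 1$, the 1D Euler equations with variable entropy form a $C^{0,\frac1{2n+1}}$ cusp from a codimension-$(2n-2)$ manifold of $W^{2n+2,\infty}$ data. We give a short proof of their theorem, with the same regularity and the same uniformity in $n$. In acoustic characteristic coordinates, prescribing the entropy reduces the equations to two linear systems, and the entropy is then found by a contraction. The solution is regular in these coordinates beyond the blowup time, and the manifold is obtained by solving $2n$ equations in $2n$ real unknowns.
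\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A compressive sound wave in an ideal gas steepens until its slope becomes infinite. At that moment no jump has yet appeared: the solution is continuous and has a cusp, called the \emph{pre-shock}. The stable cusp is a cube root. Neal, Shkoller and Vicol~\cite{NeShVi2024} showed that the root of any odd order $2n+1$ also occurs, and that it persists along a manifold of initial data of codimension $2n-2$.

The purpose of this paper is to prove their theorem by elementary means. The only estimate for a differential equation that we need is Lemma~\ref{lem:linear}, which concerns a linear $2\times2$ system with straight characteristics. The rest consists of two applications of the contraction principle and Taylor's formula.

\subsection{The 1D Euler equations}
Fix an adiabatic exponent $\gamma>1$ and put $\alpha=\frac{\gamma-1}2$. Let $u$, $\rho$ and $S$ denote the velocity, density and specific entropy of an ideal gas on $\TT=\RR/\mathbb Z$, and let $\alpha\sigma=e^{S/2}\rho^\alpha$ be the sound speed. In the Riemann variables
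\[
w=u+\sigma,\qquad z=u-\sigma,\qquad k=S,
\]
the Euler equations for classical solutions read
\begin{equation}\label{eq:euler}
\begin{aligned}
\p_t w+(u+\alpha\sigma)\p_y w&=\tfrac{\alpha}{2\gamma}\sigma^2\p_y k,\\
\p_t z+(u-\alpha\sigma)\p_y z&=\tfrac{\alpha}{2\gamma}\sigma^2\p_y k,\\
\p_t k+u\,\p_y k&=0.
\end{aligned}
\end{equation}
We call $u+\alpha\sigma$ the fast speed and $u-\alpha\sigma$ the slow speed. We quote one fact about \eqref{eq:euler}: two $C^1$ solutions on $\TT\times[0,T]$ with $\sigma>0$ and the same initial data coincide (see \cite[Chapter V]{Da2005} or \cite[Chapter 2]{Ma1984}).

\subsection{Prior results}
Finite-time breakdown for one-dimensional hyperbolic systems is classical~\cite{La1964,Jo1974}. The following works, which describe the singularity itself, are the closest to ours.
\begin{itemize}[leftmargin=*]
\item The cube-root pre-shock was analyzed for the $p$-system in~\cite{Le1994} and for $2\times2$ systems in~\cite{Ko2002}. In~\cite{BuShVi2022} it was obtained for 2D Euler in azimuthal symmetry by self-similar analysis. Representing a singular solution as a regular one composed with a degenerate change of variables is Alinhac's method of geometric blowup~\cite{Al1995}.
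\item The higher odd roots appear for the Burgers equation in~\cite{CoGhMa2022}. Buckmaster and Iyer~\cite{BuIy2022} constructed the fifth root for isentropic Euler in azimuthal symmetry.
\item To our knowledge, \cite{NeShVi2024} contains the only previous proof of the full hierarchy with variable entropy. It uses the fast characteristics and the time as coordinates. Weighted $L^q$ energy estimates, followed by the limit $q\to\infty$, are carried out for the solution, for its derivative with respect to a parameter, and for the difference of two solutions. The Jacobian of the fast flow is then extended past the blowup time, and the flow is inverted by a Puiseux series.
\item Anderson, Chaturvedi and Graham~\cite{AnChGr2025} treat smooth perturbations of simple waves for general strictly hyperbolic systems. They prove smoothness in eikonal coordinates up to the shock time, and give a full expansion in the nondegenerate case.
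\item Chen, Hu and Shen~\cite{ChHuSh2026} write the \emph{isentropic} equations as a semilinear system in the coordinates of both characteristic families, following~\cite{BrZh2006,BrCh2017}. They continue its solution locally across the blowup time, and show by transversality that cube roots are generic. Their method is the nearest to the one used here.
\end{itemize}

\subsection{Main results}
Fix an integer $n\geq1$ and a constant $C_0\geq3$, and set
\[
N=2n+2,\qquad \theta=\tfrac1{2n+1},\qquad \mu=\tfrac{1+\alpha}2,\qquad \bar T=\tfrac1\mu,\qquad I=[-\tfrac1{C_0},\tfrac1{C_0}].
\]
As in~\cite{NeShVi2024}, the background profile is any $\bar w_0\in W^{N,\infty}(\TT)$ such that
\begin{equation}\label{eq:profile}
\begin{gathered}
\bar w_0(x)=\tfrac52-x+\tfrac{x^{2n+1}}{2n+1}\ \text{ on } I,\qquad
\bar w_0'\geq-1+C_0^{-2n}\ \text{ on }\TT\setminus I,\\
\|\p_x^{i+1}\bar w_0\|_{L^\infty}\leq i!\,C_0^i\quad(0\leq i\leq 2n+1).
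\end{gathered}
\end{equation}
Such profiles exist when $C_0$ is large. They satisfy $2\leq\bar w_0\leq3$ and $\min\bar w_0'=-1$. By a \emph{Lipschitz submanifold of codimension $j$} we mean, as in~\cite{NeShVi2024}, the graph of a Lipschitz map from an open subset of a closed subspace of codimension $j$ into a complementary subspace.

\begin{theorem}[\bf The cusp hierarchy, abbreviated]\label{thm:short}
There are a Lipschitz submanifold of $(W^{2n+2,\infty}(\TT))^3$ of codimension $2n-2$ through $\frac12(\bar w_0,\bar w_0,0)$, and a number $\eps_0=\eps_0(n,\alpha,C_0)>0$, with the following property. Let $(u_0,\sigma_0,S_0)$ lie on the submanifold, at distance less than $\eps<\eps_0$ from that point. Then the gradients of $u$ and $\sigma$ first blow up at a time $T_*=\frac2{1+\alpha}+\OO_\alpha(\eps)$, and at a single point $y_*$. Away from $(y_*,T_*)$ the solution is locally $W^{2n+2,\infty}$, and $S$ is $C^{1,\theta}$ up to time $T_*$. For $|y-y_*|^\theta\leq\frac1{2C_0}$,
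\begin{align*}
u(y,T_*)&=u(y_*,T_*)-\mathsf b\,(y-y_*)^\theta+\OO(|y-y_*|^{2\theta}),\\
\sigma(y,T_*)&=\sigma(y_*,T_*)-\mathsf b\,(y-y_*)^\theta+\OO(|y-y_*|^{2\theta}),\\
S(y,T_*)&=S(y_*,T_*)+\p_yS(y_*,T_*)(y-y_*)+\OO(\eps|y-y_*|^{1+\theta}),
\end{align*}
where $\mathsf b=\frac12(2n+1)^\theta+\OO(\eps)$.
\end{theorem}

The full statement is Theorem~\ref{thm:main}. We add two comments.
\begin{enumerate}[leftmargin=*]
\item Theorem~\ref{thm:main} has the hypotheses and all the conclusions of \cite[Theorem 9.1]{NeShVi2024}, including the constants that are independent of $n$. Our expansion of $w$ holds on a somewhat larger interval, and with an absolute constant in the remainder.
\item The factor $\frac12$ in $\mathsf b$ comes from $u=\frac12(w+z)$ and $\sigma=\frac12(w-z)$. It is missing from the abbreviated statement \cite[Theorem 1.1]{NeShVi2024}, but it is what \cite[Theorem 9.1]{NeShVi2024} gives.
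\end{enumerate}

\subsection{Outline and new ideas}
The proof has four parts.
\begin{itemize}[leftmargin=*]
\item In \S\ref{sec:char} we use both acoustic families as coordinates, so that time becomes an unknown. If the entropy is prescribed as a function of these coordinates, then $(w,z)$ solves a linear system. Once $(w,z)$ is known, time and the mass coordinate solve a second linear system of the same form.
\item In \S\ref{sec:construction} we impose that the entropy is a given function of mass. This is a scalar fixed point problem, and it is a contraction because the initial entropy is nearly constant. Nothing in it degenerates at the pre-shock, so the solution is regular up to time $2\bar T$. Parameters in the data are treated as additional independent variables. One estimate therefore gives both the regularity of the solution and its dependence on the data.
\item In \S\ref{sec:manifold} we find the manifold by perturbing a polynomial system from \S\ref{sec:burgers}.
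\item In \S\ref{sec:cusp} we obtain the cusp by taking a $(2n+1)$-th root in Taylor's formula.
\end{itemize}
The simplification lies in the first two parts, which replace the energy estimates of~\cite{NeShVi2024}. Their ingredients are classical. Characteristic parameters and the mass coordinate are in~\cite{CoFr1948}, the exponentially weighted norm is Bielecki's~\cite{Bi1956}, and contracting in a low norm on a ball of a high norm is as in~\cite{Ma1984}. The $2n$ equations that define the manifold, and the directions transverse to it, are taken from~\cite{NeShVi2024}. No result of that paper is used.

\subsection{Notation}
We write $\|f\|_r$ for the largest $L^\infty$ norm of a derivative of $f$ of order at most $r$, in \emph{all} of its variables. For a tuple we take the maximum over the components. Functions are $1$-periodic in $x$, except for masses and positions, which are $x$ plus a periodic function; norms are taken over one period. Odd roots are real. Unless stated otherwise, $C$ and the constants in $\OO(\cdot)$ depend only on $n,\alpha,C_0$, while those in $\OO_\alpha(\cdot)$ depend only on $\alpha$.

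Our domains are products of intervals and $\TT$, so that $W^{r,\infty}=C^{r-1,1}$. For $r\geq1$ we freely use three consequences of the chain rule.
\begin{itemize}[leftmargin=*]
\item Products, and smooth functions of the unknowns, are Lipschitz maps on bounded subsets of $W^{r,\infty}$, as long as the unknowns stay in a compact box on which the function is smooth.
\item If $\|g\|_r,\|\tilde g\|_r\leq A$, then $\|f\circ g\|_r\leq C_A\|f\|_r$ and $\|f\circ g-f\circ\tilde g\|_1\leq C_A\|f\|_2\|g-\tilde g\|_1$.
\item If $\|g\|_r\leq A$ and one partial derivative of $g$ is at least $\nu>0$, then the inverse of $g$ in that variable has $\|\cdot\|_r$ norm at most $C_{A,\nu}$.
\end{itemize}
These constants also depend on $r$ and on the domain.

\section{The Burgers model}\label{sec:burgers}

If $z_0=k_0=0$, then \eqref{eq:euler} reduces to the Burgers equation $\p_tw+\mu w\p_yw=0$. Its characteristics are the lines $y=\eta(x,t)=x+\mu t\,w_0(x)$, along which $w=w_0(x)$. These formulas remain regular after the characteristics have crossed. For $w_0=\bar w_0$ and $x\in I$ they give $\eta(x,\bar T)=\frac52+\frac{x^{2n+1}}{2n+1}$, and inverting this map produces the cusp. The cusp is thus encoded in the $2n$ equations
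\begin{equation}\label{eq:flat}
\p_x^j\eta(x,t)=0,\qquad 1\leq j\leq 2n.
\end{equation}

Besides $x$ and $t$, we need $2n-2$ further unknowns. Choose $\phi_1,\dots,\phi_{2n-2}\in C^\infty(\TT)$ with $\phi_j(x)=c\,x^{j+1}/(j+1)!$ for $|x|\leq\frac13$. We take $c=c(n)>0$ so small that $\lambda\cdot\phi=\sum_j\lambda_j\phi_j$ satisfies $\|\lambda\cdot\phi\|_N\leq\frac12$ as a function of $(x,\lambda)\in\TT\times[-1,1]^{2n-2}$. For $n=1$ there is no $\lambda$. Put
\begin{equation}\label{eq:Fbar}
\bar F(x,t,\lambda)=\Big(\p_x^j\big[x+\mu t(\bar w_0+\lambda\cdot\phi)\big]\Big)_{j=1}^{2n},\qquad \bar\zeta=(0,\bar T,0).
\end{equation}
For $x\in I$, the components of $\bar F$ are the $x$-derivatives of orders $0,\dots,2n-1$ of the polynomial
\[
1+\mu t\Big(-1+x^{2n}+c\sum_j\lambda_j\frac{x^j}{j!}\Big).
\]
Hence $\bar F(\bar\zeta)=0$, and $A=D\bar F(\bar\zeta)$ is the invertible map
\begin{equation}\label{eq:A}
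A(\dot x,\dot t,\dot\lambda)=\big(-\mu\dot t,\ c\dot\lambda_1,\dots,c\dot\lambda_{2n-2},\ (2n)!\,\dot x\big).
\end{equation}
We shall show that the corresponding map for the Euler equations is a small $C^1$ perturbation of $\bar F$.

\section{The characteristic system and a linear estimate}\label{sec:char}

\subsection{The system}
Given data $(w_0,z_0,k_0)$ with $\sigma_0=\frac12(w_0-z_0)>0$, define
\[
\rho=M^{-1}\sigma^{1/\alpha}e^{-k/(2\alpha)},\qquad q=\alpha\sigma\rho,\qquad
m_0(x)=\int_0^x\rho_0,\qquad \hat k_0=k_0\circ m_0^{-1}.
\]
Here $\rho_0$ is the value of $\rho$ on the data, and the constant $M$ is chosen so that $\int_\TT\rho_0=1$. Thus $\rho$ is from now on the density normalized to unit mass, and $m_0-x$ and $\hat k_0$ are periodic.

In a smooth flow the mass coordinate $m$, defined by $dm=\rho(dy-u\,dt)$, is constant along particle paths. Therefore $k=\hat k_0(m)$. Give the label $(x,s)$ to the point where the fast characteristic from $x$ meets the slow characteristic from $x+s$. The two families are then the integral curves of
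\[
D_+=\p_s,\qquad D_-=\p_s-\p_x.
\]
This leads to the following system for $(w,z,k,m,t)$ as functions of $(x,s)$:
\begin{subequations}\label{eq:char}
\begin{align}
D_+w&=\tfrac{\sigma}{2\gamma}D_+k,\quad D_-z=-\tfrac{\sigma}{2\gamma}D_-k,&(w,z)|_{s=0}&=(w_0,z_0),\label{eq:char:a}\\
D_\pm m&=\pm q\,D_\pm t,&(m,t)|_{s=0}&=(m_0,0),\label{eq:char:b}\\
k&=\hat k_0\circ m.\label{eq:char:c}
\end{align}
\end{subequations}
We only need to pass from \eqref{eq:char} to \eqref{eq:euler}.

\begin{lemma}\label{lem:back}
Let $(w,z,k,m,t)$ be a $C^2$ solution of \eqref{eq:char} on $\TT\times[0,L]$ with $\sigma>0$, $\p_st>0$ and $t(\cdot,L)\geq T$. Let $W,Z,K$ denote $w,z,k$ as functions of $(x,t)\in\TT\times[0,T]$, and set
\begin{equation}\label{eq:eta}
\eta(x,t)=x+\int_0^t\big(\mu W+(1-\mu)Z\big)(x,t')\,dt'.
\end{equation}
If $\eta_x>0$ for $t<T$, then the relation $(w,z,k)(\eta(x,t),t)=(W,Z,K)(x,t)$ defines the classical solution of \eqref{eq:euler} on $\TT\times[0,T)$ with data $(w_0,z_0,k_0)$.
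\end{lemma}

\begin{proof}
We first check that the form $u\,dt+\rho^{-1}dm$ is closed. Let $\omega=d\sigma-\frac\sigma{2\gamma}dk$ and $\omega_\pm=\omega(D_\pm)$. Equation \eqref{eq:char:a} says that $D_\pm u=\mp\omega_\pm$. By \eqref{eq:char:c} we have $dk\wedge dm=0$, and so $d(\rho^{-1})\wedge dm=-q^{-1}\omega\wedge dm$. Using \eqref{eq:char:b},
\[
(du\wedge dt)(D_+,D_-)=-\omega_+D_-t-\omega_-D_+t=q^{-1}(\omega\wedge dm)(D_+,D_-).
\]
Hence the form is closed. On $s=0$ it equals $dx$, so it has a primitive $y$ on $\RR\times[0,L]$ with $y(x,0)=x$. By \eqref{eq:char:b},
\begin{equation}\label{eq:Dy}
D_\pm y=(u\pm\alpha\sigma)D_\pm t.
\end{equation}
Since $u+\alpha\sigma=\mu w+(1-\mu)z$, the equation with the plus sign shows that $y=\eta(x,t)$.

As $\eta_x>0$, the pair $(y,t)$ is a system of coordinates for $t<T$. In these coordinates \eqref{eq:Dy} reads $D_\pm=(D_\pm t)L_\pm$, where $L_\pm=\p_t+(u\pm\alpha\sigma)\p_y$. In particular $D_\pm t\neq0$, and \eqref{eq:char:a} holds with $L_\pm$ in place of $D_\pm$. The identity $dm=\rho(dy-u\,dt)$ and \eqref{eq:char:c} give $\p_tk+u\p_yk=0$, whence $L_\pm k=\pm\alpha\sigma\p_yk$. These are the equations \eqref{eq:euler}.
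\end{proof}

\subsection{The time function of a simple wave}
Suppose that $z_0=k_0=0$ and $1\leq w_0\leq4$. Then $(w,z,k)=(w_0(x),0,0)$ solves \eqref{eq:char:a} and \eqref{eq:char:c}, and $q$ is a constant multiple of $w_0(x)^{2\mu/\alpha}$. Let $(m,t)$ be a $C^2$ solution of \eqref{eq:char:b}. Since $D_+q=0$, the identity $D_-D_+m=D_+D_-m$ becomes $D_-(\sqrt q\,\p_st)=0$. On $s=0$ we have $D_+t=D_-t$, so that $\rho_0=D_+m-D_-m=2q\,\p_st$. Therefore
\begin{equation}\label{eq:ts}
\p_st(x,s)=\frac1{\alpha w_0(x+s)}\Big(\frac{w_0(x+s)}{w_0(x)}\Big)^{\mu/\alpha}\geq\frac{4^{-\mu/\alpha}}{4\alpha}=:2\nu .
\end{equation}
This bound holds for all $s$, whether or not the fast characteristics have crossed. We fix $L=2\bar T/\nu$, which depends only on $\alpha$.

\subsection{The linear estimate}
From now on all functions may also depend on a parameter $p\in P=[-1,1]^\ell$, where $\ell\geq0$. We write $\Omega=\TT\times[0,L]\times P$. Consider the linear problem
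\begin{equation}\label{eq:linear}
D_\pm f_\pm=\pm\tfrac12(f_+-f_-)D_\pm\psi,\qquad f_\pm|_{s=0}=f^0_\pm,
\end{equation}
where $\psi$ is periodic, and the $f^0_\pm$ are either both periodic or both $x$ plus a periodic function. Two choices reproduce our equations:
\begin{itemize}[leftmargin=*]
\item \eqref{eq:char:a} is \eqref{eq:linear} with $\psi=\frac k{2\gamma}$ and $(f_+,f_-)=(w,z)$;
\item \eqref{eq:char:b} is \eqref{eq:linear} with $\psi=\log q$, $f_\pm=m\mp qt$ and $f^0_\pm=m_0$.
\end{itemize}

\begin{lemma}\label{lem:linear}
Let $r\geq1$. For $\psi$ and $f_\pm^0$ in $W^{r,\infty}$, problem \eqref{eq:linear} has a unique solution in $W^{r,\infty}(\Omega)$. On the set where $\|(\psi,f_+^0,f_-^0)\|_r\leq H$, the solution map is bounded and Lipschitz for the norm $\|\cdot\|_r$, with constants depending only on $r,\ell,L,H$.
\end{lemma}

\begin{proof}
Let $J_\pm$ be integration from $s=0$ along the lines of $D_\pm$:
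\[
J_+h(x,s)=\int_0^sh(x,s')\,ds',\qquad J_-h(x,s)=\int_0^sh(x+s-s',s')\,ds'.
\]
Put $B_\pm(g,\psi)=J_\pm(gD_\pm\psi)$. With $g=f_+-f_-$, problem \eqref{eq:linear} is equivalent to
\begin{equation}\label{eq:duhamel}
f_+=f^0_+(x)+\tfrac12B_+(g,\psi),\qquad f_-=f^0_-(x+s)-\tfrac12B_-(g,\psi).
\end{equation}
For $\Lambda\geq1$ define
\[
|h|_\Lambda=\|e^{-\Lambda s}h\|_{L^\infty},\qquad \|h\|_{r,\Lambda}=\max_{|\beta|\leq r}\Lambda^{-|\beta|}|\p^\beta h|_\Lambda .
\]
Note that $|J_\pm h|_\Lambda\leq\Lambda^{-1}|h|_\Lambda$. We claim that, with $C=C(r,\ell,L)$,
\begin{equation}\label{eq:bilinear}
\|B_\pm(g,\psi)\|_{r,\Lambda}\leq C\Lambda^{-1}\|\psi\|_r\|g\|_{r,\Lambda}.
\end{equation}

By approximation we may assume that $\psi$ is smooth, and by homogeneity that $\|\psi\|_r=\|g\|_{r,\Lambda}=1$. We must bound each derivative of $B_\pm$ of order $j\leq r$ by $C\Lambda^{j-1}$ in the norm $|\cdot|_\Lambda$. Since $\p_s=D_+=D_-+\p_x$, it suffices to consider two kinds of derivatives.
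\begin{itemize}[leftmargin=*]
\item The first kind is $\p^\beta D_\pm$ with $|\beta|=j-1$. Here $\p^\beta D_\pm B_\pm=\p^\beta(gD_\pm\psi)$, and the Leibniz rule gives the bound.
\item The second kind is $\p^\beta$ with $|\beta|=j$, involving only $x$ and $p$. It commutes with $J_\pm$. In the Leibniz expansion of $J_\pm\p^\beta(gD_\pm\psi)$, every term with at most $r$ derivatives on $\psi$ is bounded by $C\Lambda^{-1}\Lambda^j$. The only other term occurs for $j=r$. It is
\[
J_\pm(g\,D_\pm\p^\beta\psi)=J_\pm D_\pm(g\,\p^\beta\psi)-J_\pm(D_\pm g\ \p^\beta\psi).
\]
The first term on the right is the difference of two values of $g\,\p^\beta\psi$, and is bounded by $2$. The second is bounded by $C\Lambda^{-1}\Lambda$. As $j\geq1$, both are at most $C\Lambda^{j-1}$.
\end{itemize}
This proves \eqref{eq:bilinear}.

Subtracting the equations in \eqref{eq:duhamel} gives $g=g^0+V_\psi g$. Here $g^0=f^0_+(x)-f^0_-(x+s)$ is periodic, and $V_\psi g=\frac12(B_++B_-)(g,\psi)$. Fix $\Lambda=\Lambda(r,\ell,L,H)$ so large that $V_\psi$ has norm at most $\frac12$ for $\|\cdot\|_{r,\Lambda}$, which is a norm equivalent to $\|\cdot\|_r$. Then $g$ exists, is unique, and is bounded. For two sets of data,
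\[
(1-V_\psi)(g-\tilde g)=g^0-\tilde g^0+V_{\psi-\tilde\psi}\,\tilde g ,
\]
so \eqref{eq:bilinear} gives the Lipschitz bound for $g$. The assertions for $f_\pm$ follow from \eqref{eq:duhamel} and \eqref{eq:bilinear}.
\end{proof}

\section{Estimates up to and beyond the blowup time}\label{sec:construction}

We now solve \eqref{eq:char} for a family of data depending on $p\in P$. The case $\ell=0$ is that of a single datum. The objects $M$, $m_0$ and $\hat k_0$ are defined separately for each $p$.

\begin{proposition}\label{prop:main}
Given $R$, there is $\delta=\delta(n,\alpha,\ell,R)\in(0,\frac12]$ such that the following holds. Let $(w_0,z_0,k_0)\in(W^{N,\infty}(\TT\times P))^3$ satisfy
\begin{equation}\label{eq:admissible}
1\leq w_0\leq4,\qquad\|w_0\|_N\leq R,\qquad\|(z_0,k_0)\|_N\leq\delta.
\end{equation}
Then \eqref{eq:char} has a solution in $W^{N,\infty}(\Omega)$ with $\sigma\geq\frac14$, $\p_st\geq\nu$ and $t|_{s=L}\geq2\bar T$. On $\TT\times[0,2\bar T]\times P$, the functions $W,Z,K,\eta$ of Lemma~\ref{lem:back} satisfy
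\begin{equation}\label{eq:main}
\|(W-w_0,Z,K)\|_r+\|\eta-x-\mu tw_0\|_r\leq C_r\|(z_0,k_0)\|_r,\qquad r\in\{1,N\},
\end{equation}
where $C_r$ depends only on $r,\alpha,\ell$ and an upper bound for $\|w_0\|_r$. The solution at each $p$ is determined by the datum at $p$, independently of the family to which that datum belongs.
\end{proposition}

\begin{proof}
In this proof $C_r$ denotes constants of the stated kind, and $C$ may depend on $n,\alpha,\ell,R$. Let
\[
\mathcal K=\{k\in W^{N,\infty}(\Omega):\|k\|_N\leq\delta^{1/2}\}.
\]
By the Arzel\`a--Ascoli theorem, $\mathcal K$ is complete for the distance given by $\|\cdot\|_1$.

\emph{Step 1: the fixed point map.} Given $k\in\mathcal K$, solve \eqref{eq:char:a} by Lemma~\ref{lem:linear}. For $k=0$ and $z_0=0$ the solution is $(w_0,0)$, so the Lipschitz bound gives
\begin{equation}\label{eq:wz}
\|(w-w_0,z)\|_r\leq C_r\big(\|z_0\|_r+\|k\|_r\big).
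\end{equation}
For small $\delta$ it follows that $\frac14\leq\sigma\leq3$. Consequently $\|\log q\|_r+\|m_0\|_r\leq C_r$, and $\p_xm_0=\rho_0$ is bounded below in terms of $\alpha$. In particular $\|\hat k_0\|_r\leq C_r\|k_0\|_r$. Next solve \eqref{eq:char:b} by Lemma~\ref{lem:linear}, which gives $\|(m,t)\|_r\leq C_r$. Define $\mathcal Tk=\hat k_0\circ m$. Then
\begin{equation}\label{eq:Tk}
\|\mathcal Tk\|_r\leq C_r\|k_0\|_r .
\end{equation}

\emph{Step 2: contraction.} By \eqref{eq:Tk} with $r=N$, the map $\mathcal T$ sends $\mathcal K$ into itself when $\delta$ is small. By Lemma~\ref{lem:linear} with $r=1$, the quantities $(w,z)$, $\log q$ and $m$ are successively Lipschitz functions of $k$ for $\|\cdot\|_1$. Hence
\[
\|\mathcal Tk-\mathcal T\tilde k\|_1\leq C\|\hat k_0\|_2\|m-\tilde m\|_1\leq C\delta\|k-\tilde k\|_1 .
\]
For small $\delta$, the iterates $\mathcal T^j0$ therefore converge to a fixed point, which solves \eqref{eq:char}. The iteration acts on each value of $p$ separately, and this proves the last assertion of the proposition. Combining \eqref{eq:wz} and \eqref{eq:Tk}, we get
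\begin{equation}\label{eq:wzk}
\|(w-w_0,z,k)\|_r\leq C_r\|(z_0,k_0)\|_r .
\end{equation}

\emph{Step 3: time as a coordinate.} By \eqref{eq:wzk}, the functions $q$ and $m_0$ are within $C\delta$, in $\|\cdot\|_1$, of those for the data $(w_0,0,0)$. By Lemma~\ref{lem:linear} the same holds for $t$. For small $\delta$, \eqref{eq:ts} then gives $\p_st\geq\nu$, and so $t|_{s=L}\geq\nu L=2\bar T$. Thus $s$ is a function of $(x,t,p)\in\TT\times[0,2\bar T]\times P$ with $\|s\|_r\leq C_r$. This change of variables leaves $w_0(x,p)$ unchanged, so \eqref{eq:wzk} gives the bound on $(W-w_0,Z,K)$. The bound on $\eta$ follows from \eqref{eq:eta}.
\end{proof}

\section{The manifold of initial data}\label{sec:manifold}

Fix $R=1+(2n+1)!\,C_0^{2n+1}$, and a number $\delta$ for which Proposition~\ref{prop:main} holds for all $\ell\leq2n-1$. Write $d=(w_0,z_0,k_0)$ and $\bar d=(\bar w_0,0,0)$, and let $\eta[d]$ be the function $\eta$ associated with $d$.

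Adding a constant to $k$ preserves \eqref{eq:euler}, so we first consider data with $k_0(0)=0$. Define
\[
X=\big\{d\in(W^{N,\infty}(\TT))^3:\ k_0(0)=0,\ \ \p_x^{j+1}w_0(0)=0\ \text{ for }1\leq j\leq2n-2\big\},\qquad \Phi_\lambda=(\lambda\cdot\phi,0,0).
\]
Then $\bar d\in X$. Every $d$ with $k_0(0)=0$ is uniquely of the form $e+\Phi_\lambda$ with $e\in X$, where $\lambda_j=c^{-1}\p_x^{j+1}w_0(0)$. Moreover $\|e-\bar d\|_N\leq C\|d-\bar d\|_N$.

\begin{proposition}\label{prop:manifold}
There is $\delta_1=\delta_1(n,\alpha,C_0)>0$ with the following property. On $U=\{e\in X:\|e-\bar d\|_N<\delta_1\}$ there is a $C$-Lipschitz map $e\mapsto(x_*,T_*,\lambda_*)$, equal to $(0,\bar T,0)$ at $\bar d$, such that $\eta[e+\Phi_{\lambda_*}]$ satisfies \eqref{eq:flat} at $(x_*,T_*)$.
\end{proposition}

\begin{proof}
Take $\delta_1\leq\delta/4$. For $e\in U$ and $\zeta=(x,t,\lambda)\in I\times[0,2\bar T]\times[-1,1]^{2n-2}$, set
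\[
F_e(\zeta)=\big(\p_x^j\eta[e+\Phi_\lambda](x,t)\big)_{j=1}^{2n}.
\]
We claim that, for $e,\tilde e\in U$,
\begin{equation}\label{eq:F}
\|F_e-\bar F\|_{C^1}\leq C\|e-\bar d\|_N,\qquad\|F_e-F_{\tilde e}\|_{C^0}\leq C\|e-\tilde e\|_N .
\end{equation}
Since $F_e$ involves only $N-2$ derivatives of $\eta$, the first bound follows from \eqref{eq:main} applied to the family $e+\Phi_\lambda$, with parameter $\lambda$. For the second, write $\tilde e=e+\tau_0v$ with $\|v\|_N=\delta/2$ and $\tau_0=2\|e-\tilde e\|_N/\delta\leq1$. The family $e+\Phi_\lambda+\tau v$, with parameter $(\lambda,\tau)\in[-1,1]^{2n-1}$, satisfies \eqref{eq:admissible}. By \eqref{eq:main} we have $|\p_\tau\p_x^j\eta|\leq C$ for $j\leq2n$, and we integrate this from $\tau=0$ to $\tau=\tau_0$.

Recall $A$ from \eqref{eq:A}. Choose a closed ball $\mathcal B$ about $\bar\zeta$, inside the domain of $F_e$, on which $\|\mathrm{Id}-A^{-1}D\bar F\|\leq\frac14$. Its radius may be taken to depend only on $n,\alpha,C_0$, because $\bar F$ is an explicit polynomial there. Let $\delta_1$ be small. By \eqref{eq:F}, the map $\zeta\mapsto\zeta-A^{-1}F_e(\zeta)$ is $\frac12$-Lipschitz on $\mathcal B$, and it moves the center by less than half the radius. It therefore has a unique fixed point $\zeta(e)=(x_*,T_*,\lambda_*)$ in $\mathcal B$, which is a zero of $F_e$. Finally, $\zeta(\bar d)=\bar\zeta$ and
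\[
|\zeta(e)-\zeta(\tilde e)|\leq2\|A^{-1}\|\,\|F_e-F_{\tilde e}\|_{C^0}\leq C\|e-\tilde e\|_N .\qedhere
\]
\end{proof}

Restoring the constant in the entropy, we define
\begin{equation}\label{eq:M}
\mathcal M_n=\big\{e+\Phi_{\lambda_*(e)}+(0,0,\kappa):\ e\in U,\ \kappa\in\RR\big\}.
\end{equation}
This is a Lipschitz graph over an open subset of $X\oplus\RR(0,0,1)$, which is a closed subspace of codimension $2n-2$. It contains $\bar d$, and for $n=1$ it is an open set.

\section{The cusp at the first singularity}\label{sec:cusp}

\begin{theorem}[\bf The cusp hierarchy]\label{thm:main}
Let $n\geq1$, $\alpha>0$ and $C_0\geq3$, and let $\bar w_0$ satisfy \eqref{eq:profile}. There are a Lipschitz submanifold $\mathcal M_n\subset(W^{2n+2,\infty}(\TT))^3$ of codimension $2n-2$ containing $(\bar w_0,0,0)$, and a number $\eps_0=\eps_0(n,\alpha,C_0)>0$, such that the following holds. Suppose that $0<\eps<\eps_0$ and that $(w_0,z_0,k_0)\in\mathcal M_n$ satisfies
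\begin{equation}\label{eq:hyp}
\|(w_0-\bar w_0,z_0)\|_{L^\infty}<\eps,\qquad
\|\p_x^{i+1}(w_0-\bar w_0,z_0,k_0)\|_{L^\infty}<i!\,C_0^i\,\eps\quad(0\leq i\leq2n+1).
\end{equation}
Then the classical solution $(w,z,k)$ of \eqref{eq:euler} has these properties, where $\theta=\frac1{2n+1}$.
\begin{enumerate}[leftmargin=*,label={\rm(\roman*)}]
\item Its maximal time of existence is $T_*=\frac2{1+\alpha}\big(1+\OO_\alpha(\eps)\big)$.
\item The functions $z$ and $k$ belong to $C^{1,\theta}(\TT\times[0,T_*])$, and their first derivatives have $C^{0,\theta}$ norm $\OO(\eps)$. The gradient of $w$ blows up at exactly one point $(y_*,T_*)$, and $y_*=\frac12+\OO(\eps)$ in $\TT$.
\item The functions $w,z,k$ are locally $C^{2n+1,1}$ on $(\TT\times[0,T_*])\setminus\{(y_*,T_*)\}$.
\item There are constants $b_0=\frac52+\OO(\eps)$ and $b_1=-(2n+1)^\theta\big(1+\OO(\eps)\big)$ such that $w(y_*,T_*)=b_0$ and, for $0<|y-y_*|\leq(2C_0)^{-2n-1}$,
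\begin{gather}
\big|w(y,T_*)-b_0-b_1(y-y_*)^\theta\big|\leq3\,|y-y_*|^{2\theta},\label{eq:cusp}\\
\p_yw(y,T_*)=\theta b_1|y-y_*|^{\theta-1}+\OO\big(|y-y_*|^{2\theta-1}\big).\label{eq:dcusp}
\end{gather}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal M_n$ be given by \eqref{eq:M}. We may assume that $k_0(0)=0$. Then \eqref{eq:hyp} gives $\|d-\bar d\|_1\leq\eps$ and $\|d-\bar d\|_N\leq C\eps$. Throughout, $\eps_0$ is small in terms of $n,\alpha,C_0$. By Proposition~\ref{prop:manifold}, $\eta=\eta[d]$ satisfies \eqref{eq:flat} at a point $(x_*,T_*)$ with $|x_*|+|T_*-\bar T|\leq C\eps$. By \eqref{eq:main},
\begin{equation}\label{eq:close}
\|(W-\bar w_0,Z,K)\|_N+\|\eta-x-\mu t\bar w_0\|_N\leq C\eps .
\end{equation}
Put $y_*=\eta(x_*,T_*)$. Then $y_*=\frac52+\OO(\eps)$, which is $\frac12+\OO(\eps)$ in $\TT$.

\emph{Step 1: the zero set of $\eta_x$.} On $I$ we have $\p_x^{2n+1}\bar w_0=(2n)!$. By \eqref{eq:close}, the number $a=\p_x^{2n+1}\eta(x_*,T_*)/(2n)!$ equals $1+\OO(\eps)$, and $\p_x^{2n+1}\eta(\cdot,T_*)$ is $C\eps$-Lipschitz on $I$. Write $\xi=x-x_*$. For $x\in I$, Taylor's formula and \eqref{eq:flat} give
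\begin{equation}\label{eq:taylor}
\eta_x(x,T_*)=a\xi^{2n}\big(1+\OO(\eps|\xi|)\big),\qquad
\eta(x,T_*)-y_*=\theta a\,\xi^{2n+1}\big(1+\OO(\eps|\xi|)\big).
\end{equation}
On $I$ we also have $\eta_{xt}=\mu(-1+x^{2n})+\OO(\eps)\leq-\frac\mu2$. Outside $I$, \eqref{eq:profile} and \eqref{eq:close} give $\eta_x\geq1-\mu t(1-C_0^{-2n})-C\eps$. Therefore, for $0\leq t\leq T_*$,
\begin{equation}\label{eq:lower}
\eta_x\geq\tfrac12\xi^{2n}+\tfrac\mu2(T_*-t)\ \text{ on }I,\qquad\eta_x\geq\tfrac12C_0^{-2n}\ \text{ on }\TT\setminus I.
\end{equation}
So $(x_*,T_*)$ is the only zero of $\eta_x$ in $\TT\times[0,T_*]$.

\emph{Step 2: the blowup.} By \eqref{eq:lower} and Lemma~\ref{lem:back}, the functions $W,Z,K,\eta$ represent the classical solution for $t<T_*$. The map $(x,t)\mapsto(\eta,t)$ is a homeomorphism of $\TT\times[0,T_*]$, and its inverse is locally $C^{2n+1,1}$ away from $(y_*,T_*)$. This proves (iii). Since $W_x(x_*,t)=-1+\OO(\eps)$,
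\[
\p_yw(\eta(x_*,t),t)=\frac{W_x(x_*,t)}{\eta_x(x_*,t)}\longrightarrow-\infty\qquad\text{as }t\uparrow T_*.
\]
Thus $T_*$ is the maximal time of existence, and $(y_*,T_*)$ is the only blowup point.

The minimum of $\eta_x(\cdot,T_*)$ is $0$, and that of $1+\mu T_*\bar w_0'$ is $1-\mu T_*$. We apply \eqref{eq:main} with $r=1$, $\ell=0$ and $\|w_0\|_1\leq4$, so that its constant depends only on $\alpha$. This gives
\[
|1-\mu T_*|\leq\|\eta-x-\mu tw_0\|_1+\|\mu t(w_0-\bar w_0)\|_1=\OO_\alpha(\eps),
\]
which is (i).

\emph{Step 3: regularity of $z$ and $k$.} Let $0\leq x_2-x_1\leq1$. At least half of the interval $[x_1,x_2]$ lies at distance at least $\frac14(x_2-x_1)$ from $x_*+\mathbb Z$. Integrating \eqref{eq:lower}, we obtain
\[
\eta(x_2,t)-\eta(x_1,t)\geq C^{-1}(x_2-x_1)^{2n+1},\qquad 0\leq t\leq T_*.
\]
As $\eta_t$ is bounded, the inverse map $(y,t)\mapsto(x,t)$ is bounded in $C^{0,\theta}(\TT\times[0,T_*])$.

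Let $\Sigma=\frac12(W-Z)\geq\frac14$. The derivatives $K_t$ and $Z_t$ are the derivatives of $k$ and $z$ along the fast characteristics. For $t<T_*$, the last two equations of \eqref{eq:euler} therefore give
\[
(\p_yk)(\eta,t)=\frac{K_t}{\alpha\Sigma},\qquad(\p_yz)(\eta,t)=\frac{Z_t}{2\alpha\Sigma}-\frac{K_t}{4\alpha\gamma}.
\]
By \eqref{eq:close}, the right sides have Lipschitz norm $\OO(\eps)$ in $(x,t)$. By \eqref{eq:euler}, the same holds for $(\p_tk)(\eta,t)$ and $(\p_tz)(\eta,t)$. Composing with the inverse map, we see that the first derivatives of $z$ and $k$ have $C^{0,\theta}$ norm $\OO(\eps)$ on $\TT\times[0,T_*)$, and hence on its closure. This completes the proof of (ii).

\emph{Step 4: the expansion.} By \eqref{eq:taylor}, $\eta(\cdot,T_*)$ sends the endpoints of $I$ to $y_*\pm\theta C_0^{-2n-1}+\OO(\eps)$. Since $\theta>2^{-2n-1}$, every $y$ in the range of (iv) equals $\eta(x,T_*)$ for some $x\in I$. Set
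\[
\chi=\Big(\frac{y-y_*}{\theta a}\Big)^\theta .
\]
Taking the $(2n+1)$-th root in \eqref{eq:taylor} gives $\chi=\xi(1+\OO(\eps|\xi|))$, and hence $\xi=\chi(1+\OO(\eps|\chi|))$. Define
\[
b_0=W(x_*,T_*)=\tfrac52+\OO(\eps),\qquad b=W_x(x_*,T_*)=-1+\OO(\eps),\qquad b_1=b\,(\theta a)^{-\theta}.
\]
On $I$ we have $|W_{xx}|\leq2n\,3^{1-2n}+C\eps\leq1$. Therefore
\[
|w(y,T_*)-b_0-b\chi|\leq\tfrac12\xi^2+|b|\,|\xi-\chi|\leq\chi^2\leq3|y-y_*|^{2\theta},
\]
where we used $(2n+1)^{2\theta}\leq3^{2/3}$. This is \eqref{eq:cusp}. Finally,
\[
\p_yw(y,T_*)=\frac{W_x(x,T_*)}{\eta_x(x,T_*)}=\frac{b+\OO(|\xi|)}{a\xi^{2n}(1+\OO(\eps|\xi|))}=\frac ba\,\chi^{-2n}+\OO\big(|\chi|^{1-2n}\big).
\]
Since $\frac ba\chi^{-2n}=\theta b_1|y-y_*|^{\theta-1}$, this is \eqref{eq:dcusp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Take the image of $\mathcal M_n$ under the linear map $(w,z,k)\mapsto(u,\sigma,S)$. The data of Theorem~\ref{thm:short} satisfy \eqref{eq:hyp} with $2\eps$ in place of $\eps$. By (ii), $\p_yz=\OO(\eps)$. Hence $\p_yu$ and $\p_y\sigma$ blow up together with $\p_yw$, and \eqref{eq:cusp} gives the expansions of $u$ and $\sigma$ with $\mathsf b=-\frac12b_1$. The expansion of $S$ follows from the H\"older bound on $\p_yk$ in (ii). The remaining assertions are (i) and (iii).
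\end{proof}

\end{document}
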